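\documentclass[preprint,pra,12pt]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ov}{\overline}
\begin{document}

\title{Phase multistability of any order and with arbitrary locked phases in
self-oscillatory systems under a spatially modulated 1:1 resonant forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a general reaction-diffusion system near a homogeneous Hopf
bifurcation, forced close to its natural frequency with an amplitude that is
modulated in space. Such a forcing is known to imitate the 2:1 resonance and
to produce phase bistability. We show that it can imitate every $n$:1
resonance, and any finite superposition of them. (i) The coefficient of the
$n$:1 term is universal and follows from an explicit recursion. For every $n$
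and every Benjamin-Feir stable system it is nonzero for a suitable profile.
(ii) Any trigonometric polynomial can be realized as the phase locking
function, so the number and the positions of the stable phases can be
prescribed, with no symmetry relating them. Existence and linear stability of
these states are proved for the original model, in any dimension. (iii) The
$n$:1 term obtained has the largest possible order, and can exceed that due to
a true $n$:1 forcing of the same amplitude. Finally, a multiple scales
analysis shows that three plane waves yield the complex Ginzburg-Landau
equation of the 3:1 resonance with all its coefficients of order one.
\end{abstract}
\maketitle

\section{Introduction}

When an oscillatory medium close to threshold is driven uniformly near $n$
times its natural frequency, the complex amplitude of its oscillations obeys
the complex Ginzburg-Landau equation (CGLE) \cite{coullet}
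\begin{equation}
\partial_t u=a_1u+a_2\nabla^2u+a_3|u|^2u+a_4\ov u^{\,n-1},\label{cgl}
\end{equation}
with $a_4$ proportional to the forcing amplitude. The last term selects $n$
equivalent phases and gives rise to multiphase patterns
\cite{coullet,elphick}. Many systems, lasers among them, respond appreciably
only near their own frequency, which seems to restrict them to $n=1$.

Building on the temporal technique called rocking \cite{rock}, de
Valc\'arcel and Staliunas \cite{prl} found that a 1:1 forcing whose sign
alternates in space leads to Eq.~(\ref{cgl}) with $n=2$. De Valc\'arcel
\cite{source} derived this result by multiple scales for a general
one-dimensional model. This spatial rocking has since been studied in
semiconductor lasers \cite{radz,vcsel} and Kerr cavities \cite{kerr}, and has
been observed \cite{exp}. These works concern two phases.

More than two phases have recently been reported in Kerr microresonators
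pumped on two modes \cite{danilin}. Nougmanov \textit{et al.} \cite{noug} (see
also \cite{singh}) explained them by a discrete symmetry: if the pumped modes
are $n$ apart, each stationary solution generates an orbit of up to $n$
solutions. The symmetry does not decide whether a stable orbit of $n$ states
exists, and in \cite{noug} such orbits are found numerically for $n=5,6$. It
also gives only equally spaced phases. More general locking functions can be
engineered in single oscillators, but by using the temporal harmonics of the
signal \cite{zlotnik}, which are unavailable here.

In this paper we show that the spatial profile of a monochromatic 1:1 forcing
is enough to generate any polynomial $\sum_{n=1}^N\gamma_n\ov u^{\,n-1}$, up
to a small common factor, in place of the last term of Eq.~(\ref{cgl}). As a
consequence any finite set of phases can be made the set of stable locked
phases, to any accuracy. The mechanism is the following. If the wave vectors
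of $n$ forcing waves add up to zero, a cascade of $n-1$ cubic interactions
combines them into a uniform drive at $n$ times the forcing frequency. All the
intermediate waves are nearly resonant, so the cascade dominates the higher
nonlinearities of the model and its strength is universal. The main points to
be proved are that the many cascades, whose weights are complex, do not
cancel, and that the resulting states are stable.

Sections \ref{s:model}--\ref{s:stab} contain the proof, and the theorem is
stated in Sec.~\ref{s:thm}. The general tools are classical: equivariant
Lyapunov-Schmidt reduction \cite{gss}, its use for Bloch waves \cite{mielke},
and the exchange of stability argument of \cite{cr}. Section \ref{s:remark}
treats slowly modulated states by formal multiple scales, as in \cite{source}.

\section{Model and notation}\label{s:model}

Let the real vector $\bv u(x,t)$, $x\in\mathbb R^d$, be the deviation of the
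system from a homogeneous steady state, and let
\begin{equation}
\partial_t\bv u=\bv f(\mu,\alpha;\bv u)+\mathcal D\nabla^2\bv u,
\qquad \bv f(\mu,0;0)=0.\label{model}
\end{equation}
Here $\mu$ is the bifurcation parameter and $\alpha(x,t)$ is the forcing. This
is the model of \cite{source} in any dimension, except that we take $\bv f$
real analytic and the matrix $\mathcal D$ constant. Giving weights $1,2,3$ to
$\bv u$, $\mu-\mu_0$ and $\alpha$, we have
\begin{equation}
\bv f=\mathcal J_0\bv u+\bv K(\bv u,\bv u)+(\mu-\mu_0)\mathcal J_1\bv u
+\alpha\bv F+\bv L(\bv u,\bv u,\bv u)+(\text{weight}\ge4),
\end{equation}
where $\bv K$ and $\bv L$ are symmetric multilinear forms.

\section{The Hopf bifurcation of the unforced system}

Our first assumption is that a homogeneous Hopf bifurcation occurs at $\mu_0$.
\begin{enumerate}
\item[(i)] $\mathcal J_0$ has simple eigenvalues $\pm i\omega_0$, with
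$\omega_0>0$. Apart from this pair at $s=0$, all eigenvalues of
$\mathcal J_0-s\mathcal D$, $s\ge0$, have negative real part. The eigenvalues
of $\mathcal D$ have positive real part.
\end{enumerate}
Let $\bv h$ and $\bv h^\dagger$ be right and left eigenvectors for
$i\omega_0$, with $\bv h^\dagger\bv h=1$. The usual coefficients are
\begin{gather}
c_1=\bv h^\dagger\mathcal J_1\bv h,\qquad c_2=\bv h^\dagger\mathcal D\bv h,
\qquad c_4=\bv h^\dagger\bv F,\nonumber\\
c_3=\bv h^\dagger\left[2\bv K(\bv h,\bv v_0)+2\bv K(\ov{\bv h},\bv v_2)
+3\bv L(\bv h,\bv h,\ov{\bv h})\right],\label{coef}
\end{gather}
where $\bv v_0=-2\mathcal J_0^{-1}\bv K(\bv h,\ov{\bv h})$ and
$\bv v_2=(2i\omega_0-\mathcal J_0)^{-1}\bv K(\bv h,\bv h)$. We assume:
\begin{enumerate}
\item[(ii)] $\re c_1>0$, $\re c_2>0$, $\re c_3<0$ and $c_4\ne0$. The
bifurcation is thus nondegenerate and supercritical, and the forcing couples
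to it.
\item[(iii)] The ratio $\kappa=c_3/c_2$ has $\re\kappa<0$. This is the
Benjamin-Feir-Newell condition for the stability of the free uniform
oscillation \cite{ak}.
\end{enumerate}

We shall need one linear estimate. For $\re\zeta\ge0$ and $s\ge0$ put
$r=s+\min_\pm|\zeta\mp i\omega_0|$. If $r>0$, then
\begin{equation}
(\zeta-\mathcal J_0+s\mathcal D)^{-1}
=\frac{\bv h\otimes\bv h^\dagger}{\zeta-i\omega_0+c_2s}
+\frac{\ov{\bv h\otimes\bv h^\dagger}}{\zeta+i\omega_0+\ov c_2s}+O(1),
\label{res}
\end{equation}
and the norm of this matrix is at most $C/r$. To see this, note that
$\re c_2>0$ gives $|\zeta-i\omega_0+c_2s|\ge r/C$. For small $s$ the critical
eigenvalue of $\mathcal J_0-s\mathcal D$ is $i\omega_0-c_2s+O(s^2)$, with
projector $\bv h\otimes\bv h^\dagger+O(s)$. This proves both claims for small
$r$. For large $r$ we have $\|(\zeta+s\mathcal D)^{-1}\|\le C/r$, and
$\mathcal J_0$ is a small perturbation. The remaining values form a compact
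set on which the matrix is invertible by (i). By a Neumann series the same
estimates hold if $s$ receives a complex increment smaller than a small fixed
multiple of $r$.

\section{Scales}

We write the bifurcation parameter and the forcing frequency as
\begin{equation}
\mu=\mu_0+\eps^2\mu_2,\qquad \omega_{\rm f}=\omega_0+\eps^2\omega_2 .
\end{equation}

\subsection{Scales for the forcing}

The forcing varies on a length $1/k$ which is large, but short compared with
the natural length $1/\eps$. We put
\begin{equation}
\xi=kx,\qquad\tau=\omega_{\rm f}t,\qquad\delta=\eps/k,
\end{equation}
and treat $k$ and $\delta$ as \emph{independent} small parameters. The symbol
$o(1)$ refers to $(k,\delta)\to(0,0)$ and is uniform on bounded sets of the
other variables. The scaling of \cite{source} is the path
$k=\delta=\eps^{1/2}$. The forcing is
\begin{equation}
\alpha=c_4^{-1}\left[\eps^3A_0-\eps k^2c_2\nabla_\xi^2w(\xi)\right]e^{i\tau}
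+c.c.,\qquad w=\sum_{j=1}^Mw_je^{iq_j\cdot\xi}.\label{alpha}
\end{equation}
The $q_j$ are fixed, distinct, nonzero vectors of a $d$-dimensional lattice
$\mathbb L$. The amplitudes $w_j$ and $A_0$ are bounded and may depend on
$\delta$. Brackets $\langle\cdot\rangle$ denote the average over $\xi$.

\subsection{Scales for the oscillations}

Let $\mathbb W$ be the Banach algebra of series
$\bv v=\sum\bv v_{l,q}e^{il\tau+iq\cdot\xi}$, with $l\in\mathbb Z$,
$q\in\mathbb L$ and norm $\sum|\bv v_{l,q}|$. Let $\mathbb W_1$ be the same
with the weight $1+|l|$. A \emph{locked state} is a solution of
Eq.~(\ref{model}) whose norm in $\mathbb W_1$ is at most $C\eps$, for an
arbitrarily large fixed $C$. Its mean amplitude $U$ is defined by
$\bv h^\dagger\bv u_{1,0}=\eps U$, and its phase is $\theta=\arg U$. We use
the variables
\begin{equation}
\bv v=\bv u/k,\quad Y=\delta U,\quad z_j=\delta w_j,\quad z_0=\delta^3A_0,
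\quad m=\delta^2\mu_2,\quad\nu=\delta^2\omega_2,\label{vars}
\end{equation}
and put $q_0=0$. Then $\hat\alpha=\alpha/k^3$ is linear in the $z_j,\ov z_j$,
with coefficients independent of $k$.

\section{The asymptotic analysis}

\subsection{Exact reduction}

In these variables Eq.~(\ref{model}) reads
\begin{gather}
(\omega_0\partial_\tau-\mathcal J_0-k^2\mathcal D\nabla_\xi^2)\bv v
=k\bv K(\bv v,\bv v)+k^2\bv n(\bv v),\label{eqv}\\
\bv n(\bv v)=m\mathcal J_1\bv v-\nu\partial_\tau\bv v+\hat\alpha\bv F
+\bv L(\bv v,\bv v,\bv v)+k\bv r,\nonumber
\end{gather}
where $\bv r(\bv v,\hat\alpha,m,k)$ is analytic and at least quadratic in
$(\bv v,\hat\alpha,m)$.

The kernel of the operator on the left is spanned by $\bv he^{i\tau}$ and its
conjugate. By Eq.~(\ref{res}) its inverse on the complementary spectral
subspace, extended by zero on the kernel, is $k^{-2}\mathcal G+\mathcal B_k$.
Here $\mathcal G$ multiplies the modes $l=1$, $q\ne0$ by
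$\bv h\otimes\bv h^\dagger/(c_2|q|^2)$, multiplies the modes $l=-1$, $q\neq0$
by the conjugate matrix, and annihilates the rest. The remainder
$\mathcal B_k:\mathbb W\to\mathbb W_1$ is bounded uniformly in $k$. Each of
its Fourier multipliers is continuous down to $k=0$, so $\mathcal B_k$ is
strongly continuous in $k$. For $l\ne\pm1$, $\mathcal B_0$ acts as
$(il\omega_0-\mathcal J_0)^{-1}$.

Write $\bv v=\bv p+k\bv y$, where $k\bv y$ is $\mathcal B_k$ applied to the
right side of Eq.~(\ref{eqv}). Both $\bv p$ and $\bv y$ are small when $\bv v$
and the parameters are. Since $\bv p$ contains only $l=\pm1$, the term
$\bv K(\bv p,\bv p)$ contains only $l=0,\pm2$ and is annihilated by
$\mathcal G$. Hence Eq.~(\ref{eqv}) is equivalent to
\begin{gather}
\bv p=(Y\bv he^{i\tau}+c.c.)+\mathcal G\bv g,\qquad
\bv y=\mathcal B_k\left[\bv K(\bv p,\bv p)+k\bv g\right],\label{fix}\\
\bv g=2\bv K(\bv p,\bv y)+k\bv K(\bv y,\bv y)+\bv n(\bv p+k\bv y),\nonumber
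\end{gather}
together with the solvability condition
\begin{equation}
R\equiv\bv h^\dagger\bv g_{1,0}=0 .
\end{equation}

No negative power of $k$ is left. Apart from $\hat\alpha\bv F$, the function
$\bv g$ is at least quadratic in the unknowns and parameters. Thus
Eq.~(\ref{fix}) is a contraction on a small ball of
$\mathbb W_1\times\mathbb W_1$, uniformly for $0\le k\le k_0$. This remains
true when $Y,\ov Y,z_j,\ov z_j,m,\nu$ are independent complex variables in a
small polydisc. Therefore $R$ is a bounded holomorphic function on a polydisc
independent of $k$, and its Taylor coefficients are continuous in $k$. Its
linear part is $z_0$. Locked states correspond exactly to zeros of $R$ with
$U$ bounded.

A shift of $\tau$ multiplies $Y$, all $z_j$ and $R$ by a common phase factor.
A shift of $\xi$ by $\xi_0$ multiplies $z_j$ by $e^{iq_j\cdot\xi_0}$ and
leaves $Y$ and $R$ unchanged. Consider a monomial
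$Y^a\ov Y^{\,b}\prod_{j\ge0}z_j^{r_j}\ov z_j^{\,s_j}$, possibly multiplied by
powers of $m$ and $\nu$, and put $e_j=r_j-s_j$. By uniqueness of the fixed
point, it can occur in $R$ only if
\begin{equation}
\sum_je_jq_j=0,\qquad n\equiv\sum_je_j=1-a+b.\label{rules}
\end{equation}
Its contribution to $R/Y$ varies as $e^{-in\theta}$. Its degree in the
amplitudes is odd and is at least
\begin{equation}
\sum_j|e_j|+|n-1|\ \ge\ 2|n|-1.\label{degree}
\end{equation}

\subsection{Order $\delta^3$}

Set $k=0$ and $\bv p=u(\xi)\bv he^{i\tau}+c.c.$ Then
$\bv y=\bv v_0|u|^2+(\bv v_2u^2e^{2i\tau}+c.c.)$, and Eqs.~(\ref{coef}) and
(\ref{fix}) give
\begin{align}
u&=Y+\sum_{j\ge1}z_je^{iq_j\cdot\xi}
+c_2^{-1}G\left[(c_1m-i\nu)u+c_3u^2\ov u\right],\label{cell}\\
R&=(c_1m-i\nu)Y+c_3\langle u^2\ov u\rangle+z_0.\label{R0}
\end{align}
Here $G$ divides the mode $q\ne0$ by $|q|^2$ and annihilates constants. By
continuity of the Taylor coefficients in $k$,
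\begin{align}
\delta^{-3}R={}&\left(c_1\mu_2-i\omega_2+2c_3\langle|w|^2\rangle\right)U
+c_3|U|^2U+c_3\langle w^2\rangle\ov U\nonumber\\
&+c_3\langle|w|^2w\rangle+A_0+o(1).\label{third}
\end{align}
The term in $\ov U$ is the 2:1 term of \cite{prl,source}. No higher resonance
occurs at this order.

\subsection{Order $\delta^{2n-1}$}

Take $n\ge2$ waves with $q_1+\dots+q_n=0$, and suppose that
$q_I=\sum_{j\in I}q_j\neq0$ for every nonempty proper subset $I$. The rules
(\ref{rules}) allow the monomial $z_1\cdots z_n\ov Y^{\,n-1}$. Let
$c_3\Phi_n$ be its coefficient at $k=0$. To compute it we set
$Y=\ov z_j=m=\nu=0$ in Eq.~(\ref{cell}) and in its conjugate:
\[
u=\sum_jz_je^{iq_j\cdot\xi}+\kappa G(u^2\ov u),\qquad
\ov u=\ov Y+\ov\kappa G(u\ov u^2).
\]
Let $u_I\ov Y^{|I|-1}$ and $\tilde u_I\ov Y^{|I|+1}$ be the coefficients of
$\prod_{j\in I}z_je^{iq_j\cdot\xi}$ in $u$ and $\ov u$. Then
$u_\emptyset=0$, $\tilde u_\emptyset=u_{\{j\}}=1$, and for proper subsets
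\begin{gather}
u_I=\frac{\kappa\,\Phi_I}{|q_I|^2}\quad(|I|\ge2),\qquad
\tilde u_I=\frac{\ov\kappa}{|q_I|^2}\sum u_{I_1}\tilde u_{I_2}\tilde u_{I_3}
\quad(|I|\ge1),\nonumber\\
\Phi_I=\sum u_{I_1}u_{I_2}\tilde u_{I_3}.\label{rec}
\end{gather}
The sums run over ordered partitions of $I$ into three possibly empty sets. By
Eq.~(\ref{R0}), $\Phi_n=\Phi_{\{1,\dots,n\}}$. It depends on the model only
through $\kappa$. For example,
\begin{equation}
\Phi_2=2,\qquad\Phi_3=2(2\kappa+\ov\kappa)\sum_{j=1}^3|q_j|^{-2}.\label{phi3}
\end{equation}

\subsection{The coefficient does not vanish}

As $\kappa$ is complex, the terms of $\Phi_n$ could cancel. Take all the $q_j$
along one axis, so that $\Phi_n$ is a rational function on the hyperplane
$\sum q_j=0$. We examine its pole when one wave number tends to zero, as is
done in the soft limits of scattering amplitudes. Let $n\geq3$, let
$q_n\to0$, and let $(q_1,\dots,q_{n-1})$ tend to a point with zero sum and no
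vanishing proper partial sum. We claim that
\begin{equation}
q_n^2\,\Phi_n\longrightarrow
\left[2\kappa+(n-2)\ov\kappa\right]\Phi_{n-1}.\label{soft}
\end{equation}

Put $J=\{1,\dots,n-1\}$ and $I'=I\cup\{n\}$. The only denominators that tend
to zero are $q_n^2$ and $q_J^2=q_n^2$. For every proper subset $I$ of $J$,
\begin{equation}
q_n^2u_{I'}\to\ov\kappa(|I|-1)u_I,\qquad
q_n^2\tilde u_{I'}\to\ov\kappa(|I|+1)\tilde u_I.\label{ind}
\end{equation}
This holds for $I=\emptyset$, because $u_{\{n\}}=1$ and
$\tilde u_{\{n\}}=\ov\kappa/q_n^2$. For the induction step, note that a
partition of $I'$ is a partition of $I$ with $n$ added to one of its three
sets. In the limit, therefore, each term of $\Phi_I$ appears in
$q_n^2\Phi_{I'}$ multiplied by
\[
\ov\kappa\left[(|I_1|-1)+(|I_2|-1)+(|I_3|+1)\right]=\ov\kappa(|I|-1).
\]
In the sum defining $\tilde u_I$ the corresponding factor is
$\ov\kappa(|I|+1)$. This proves Eq.~(\ref{ind}).

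Now apply the same count to $\Phi_{J'}$. The partitions of $J$ in which no set
equals $J$ contribute $\ov\kappa(n-2)\Phi_{n-1}$ to the limit. All other terms
contain $u_\emptyset=0$, except for
$2u_Ju_{\{n\}}\tilde u_\emptyset=2\kappa\Phi_J/q_n^2$. This proves
Eq.~(\ref{soft}).

The bracket in Eq.~(\ref{soft}) has real part $n\re\kappa$, which is nonzero
by (iii). Starting from $\Phi_2=2$, we conclude that \emph{no $\Phi_n$
vanishes identically}.

\section{The amplitude equation with prescribed resonances}\label{s:design}

\subsection{Choice of the profile}

Fix $N\ge3$ and arbitrary complex numbers $\gamma_1,\dots,\gamma_N$. Let
$\mathbb L=\mathbb Z^d$. For each $n=2,\dots,N$ we take a group of $n$ waves
along the first axis, with integer wave numbers of zero sum, such that:
\begin{enumerate}
\item[(a)] in every integer relation $\sum_{j\ge1}e_jq_j=0$ with
$\sum_{j\ge1}|e_j|<2N$, the $e_j$ are constant within each group;
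\item[(b)] $\Phi_n\ne0$ for the $n$th group.
\end{enumerate}
Such a choice exists. On the product of the zero-sum hyperplanes, (a) excludes
the zeros of finitely many nonzero linear forms, and (b) those of finitely
many nonzero polynomials. Their product cannot vanish on a whole lattice, or
on a translate of one. Condition (a) also makes the $q_j$ distinct and the
proper partial sums of each group nonzero.

In the $n$th group we give $n-1$ waves the amplitude $w_j=1$. The remaining
wave and the uniform part of the forcing have
\begin{equation}
w_j=\delta^{2(N-n)}\frac{\gamma_n}{c_3\Phi_n},\qquad
A_0=\eta\gamma_1,\qquad\text{where }\eta=\delta^{2N-4}.\label{design}
\end{equation}
The product of the $z_j$ of group $n$ is then $O(\delta^{2N-n})$. This also
holds for $n=1$ if $z_0$ is regarded as the first group.

We now find all the terms of $R$ below order $\delta^{2N}$. They have
$\sum|e_j|<2N$, so by (a) $e_j$ takes a single value $E_n$ on group $n$. By
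Eq.~(\ref{rules}) their order in $\delta$ is at least
\[
\sum_n|E_n|(2N-n)+\Big|\sum_nnE_n-1\Big| .
\]
This is at least $2N$ if $\sum|E_n|\ge2$, and it is $2N+1$ if the only nonzero
$E_n$ is $-1$. If the only nonzero $E_n$ is $+1$, it is $2N-1$, and this order
is attained only by $\ov Y^{\,n-1}$ times the product of the $z_j$ of that
group. The terms with all $E_n=0$ have $a=b+1$ and add up to $Y$ times a
function of $|Y|^2$. Since the Taylor series converges absolutely and
uniformly in $k$, we obtain
\begin{gather}
\delta^{-3}R=U\,S(|U|^2,\omega_2)
+\eta\Big[\sum_{n=1}^N\gamma_n\ov U^{\,n-1}+o(1)\Big],\label{main}\\
S(\rho,\omega_2)=c_1\mu_2-i\omega_2+2c_3\gamma'+c_3\rho+o(1),\nonumber
\end{gather}
where $\gamma'=\lim\langle|w|^2\rangle$. By analyticity the remainders are
also small after differentiation in $U,\ov U,\omega_2$. The remainder in $S$
may be much larger than $\eta$, but it does not depend on the phase of $U$.

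\subsection{The locking curve}

We normalize $\eps$ by choosing $\mu_2>0$ so that
$c_1\mu_2+c_3(2\gamma'+1)=i\omega_2^0$ is imaginary. Then
\[
S=c_3(\rho-1)-i(\omega_2-\omega_2^0)+o(1).
\]
As $\re c_3\ne0$, this map of $(\rho,\omega_2)\in\mathbb R^2$ is locally
invertible, uniformly in $k$ and $\delta$. Let
$(\rho_*,\omega_*)=(1,\omega_2^0)+o(1)$ be its exact zero.

Put $U=\sqrt\rho\,e^{i\theta}$ and divide Eq.~(\ref{main}) by $U$. For every
$\theta$ the implicit function theorem gives a unique nearby solution
$\rho(\theta)$, $\omega_2=\Omega(\theta)$ of $R=0$. It satisfies
\[
c_3(\rho-\rho_*)-i(\Omega-\omega_*)+\eta\sum_n\gamma_ne^{-in\theta}=o(\eta),
\]
and the same holds after differentiation in $\theta$. Multiplying by
$\ov c_3$ and taking the imaginary part, we find, in the $C^1$ sense,
\begin{equation}
\Omega(\theta)=\omega_*+\eta\left[\Gamma(\theta)+o(1)\right],\qquad
\Gamma(\theta)=\frac{1}{\re c_3}
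\im\Big(\ov c_3\sum_{n=1}^N\gamma_ne^{-in\theta}\Big).\label{curve}
\end{equation}
The \emph{locking function} $\Gamma$ is an arbitrary real trigonometric
polynomial of zero mean and degree at most $N$.

Let $\omega_2=\omega_*+\eta\Delta$, with $\Delta$ fixed. Equation
(\ref{main}) tends to $c_3(|U|^2-1)U$, so its bounded zeros approach either
$U=0$ or the unit circle. There is exactly one of the first kind, by the
implicit function theorem. Those of the second kind are the solutions of
$\Omega(\theta)=\omega_2$. If the roots of $\Gamma(\theta)=\Delta$ are simple,
there is exactly one such solution near each root, and there are no others.

\section{Stability of the locked states}\label{s:stab}

We call a state stable if all Floquet-Bloch solutions
$e^{\eps^2\lambda t+i\eps\sigma\cdot x}\phi(\tau,\xi)$ of the linearized
equation, with $\sigma\in\mathbb R^d$ and $0\neq\phi\in\mathbb W$, have
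$\re\lambda<0$. Perturbations of every wavelength and direction are thus
included. We may take $|\im\eps^2\lambda|\le\omega_{\rm f}/2$, and
$\delta\sigma$ in the first Brillouin zone, so that
$|\sigma+q/\delta|\ge|\sigma|$ for all $q\in\mathbb L$. It suffices to
consider $\re\lambda\ge-1/2$.

\subsection{Reduction to two modes}

By Eq.~(\ref{fix}) a locked state has the form
$\bv u=\eps\bv u_1+\eps^2\bv u_2$, where
$\eps\bv u_1=k\bv p+k^3\mathcal B_k\hat\alpha\bv F$ contains only $l=\pm1$.
In $\mathbb W$,
\begin{align*}
\bv u_1&=(U+w)\bv he^{i\tau}+c.c.+o(1),\\
\bv u_2&=\bv v_0|U+w|^2+\left[\bv v_2(U+w)^2e^{2i\tau}+c.c.\right]+o(1).
\end{align*}
The Jacobian of $\bv f$ along the state is
$\mathcal J_0+\eps\mathcal V_1+\eps^2\mathcal V_2$, with
\[
\mathcal V_1=2\bv K(\bv u_1,\cdot)+O(k^2),\qquad
\mathcal V_2=\mu_2\mathcal J_1+2\bv K(\bv u_2,\cdot)
+3\bv L(\bv u_1,\bv u_1,\cdot)+o(1).
\]
The $O(k^2)$ term is a constant matrix times $\alpha/\eps$, so $\mathcal V_1$
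contains only $l=\pm1$. After adding $\eps^2\phi$ to both sides, the
eigenvalue problem becomes
\begin{equation}
(\zeta-\mathcal J_0+s\mathcal D)\phi_{l,q}
=\left[\eps\mathcal V_1\phi+\eps^2(1+\mathcal V_2)\phi\right]_{l,q},
\label{eig}
\end{equation}
with $\zeta=\eps^2(1+\lambda)+il\omega_{\rm f}$ and
$s=\eps^2(\sigma+q/\delta)^2$.

By Eq.~(\ref{res}) the inverse of the left side is
$\eps^{-2}\mathcal H+\mathcal B$, with $\mathcal B$ uniformly bounded. The
operator $\mathcal H$ vanishes for $l\ne\pm1$, and for $l=1$ and $l=-1$ it is
\[
\frac{\bv h\otimes\bv h^\dagger}{1+\lambda+i\omega_2+c_2(\sigma+q/\delta)^2},
\qquad
\frac{\ov{\bv h\otimes\bv h^\dagger}}
{1+\lambda-i\omega_2+\ov c_2(\sigma+q/\delta)^2}.
\]
Split $\phi=\chi+\eps\psi$ according to the two parts of the inverse. The
equation
$\psi=\mathcal B[\mathcal V_1+\eps(1+\mathcal V_2)](\chi+\eps\psi)$ gives
$\psi=[\mathcal B\mathcal V_1+O(\eps)]\chi$. Since
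$\mathcal H\mathcal V_1\chi=0$, we are left with
\begin{equation}
\chi=\mathcal H\mathcal T\chi,\qquad
\mathcal T=1+\mathcal V_2+\mathcal V_1\mathcal B\mathcal V_1+O(\eps).
\end{equation}
Now $\mathcal T$ is uniformly bounded and
$\|\mathcal H\|\le C/(1+|\lambda|+|\sigma|^2)$. Hence solutions exist only for
$(\lambda,\sigma)$ in a fixed compact set.

On that set the part of $\mathcal H$ with $q\ne0$ is $O(\delta^2)$, and those
modes are eliminated by a Neumann series. There remains a $2\times2$ system
$\mathcal M(\lambda,\sigma)\chi_0=0$ for the components along $\bv he^{i\tau}$
and $\ov{\bv h}e^{-i\tau}$. Up to $O(\delta^2)$, $\mathcal M$ is the
corresponding block of $\mathcal H^{-1}-\mathcal T$.

On each fixed mode with $l=0,\pm2$, $\mathcal B$ tends to
$(il\omega_0-\mathcal J_0)^{-1}$. In the limit, therefore,
$\mathcal B\mathcal V_1\chi$ is the variation of $\bv u_2$ caused by a
variation $\chi$ of $\bv u_1$, and $(\mathcal T-1)\chi$ is that of
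$\mu_2\mathcal J_1\bv u_1+2\bv K(\bv u_1,\bv u_2)+\bv L(\bv u_1,\bv u_1,\bv u_1)$.
By Eq.~(\ref{coef}), the block of $\mathcal T-1$ tends to the averaged
linearization of $c_1\mu_2u+c_3|u|^2u$ at $u=U+w$. Moreover
$\langle w^2\rangle\to0$, by (a), Eq.~(\ref{design}) and $N\geq3$. Using
$\omega_2\to\omega_2^0$ we get, uniformly,
\begin{equation}
\mathcal M=\begin{pmatrix}
\lambda+c_2\sigma^2+c_3(1-2|U|^2)&-c_3U^2\\
-\ov c_3\ov U^2&\lambda+\ov c_2\sigma^2+\ov c_3(1-2|U|^2)
\end{pmatrix}+o(1).\label{M}
\end{equation}
The matrix $\mathcal M$ is holomorphic in $\lambda$. The state with $U\to0$
thus has an exponent near $-c_3$ and is unstable.

\subsection{The critical exponent}

For $|U|\to1$, $\det\mathcal M$ tends to
\begin{equation}
\lambda^2+2\lambda\,(\sigma^2\re c_2-\re c_3)
+|c_2|^2\sigma^2(\sigma^2-2\re\kappa).\label{det}
\end{equation}
By (ii) and (iii), its only zero with $\re\lambda\ge0$ is $\lambda=0$ at
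$\sigma=0$. This root is simple and continues as
$-D\sigma^2+O(\sigma^4)$, with $D=|c_2|^2\re\kappa/\re c_3>0$. Any instability
must therefore come from the unique root $\lambda_c(\sigma)$ of
$\det\mathcal M$ near $(0,0)$.

The reduction also holds for $\sigma$ in a small fixed complex neighborhood of
$0$, because $s$ then changes by at most $C|\sigma|r$. So $\lambda_c(\sigma)$
is holomorphic there and converges together with its derivatives. Since the
linearized equation is real, $\lambda_c(-\sigma)=\ov{\lambda_c(\sigma)}$ for
real $\sigma$. Thus $\lambda_c(0)$ is real, and $\re\lambda_c$ is even and
concave on a fixed neighborhood of $0$. It follows that
$\re\lambda_c(\sigma)\le\lambda_c(0)$.

It remains to find the sign of $\lambda_c(0)$, which is too small to be read
from Eq.~(\ref{M}). We differentiate Eq.~(\ref{model}), written in the
variables $(\tau,\xi)$, along the family of states with
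$\omega_2=\Omega(\theta)$. This shows that $\phi=\partial_\theta\bv u/\eps$
solves Eq.~(\ref{eig}) at $\lambda=\sigma=0$ with the additional source
$-\eps\Omega'\partial_\tau\bv u$. The two retained components of both
$\partial_\theta\bv u/\eps$ and $\partial_\tau\bv u/\eps$ tend to
$\bv e=(ie^{i\theta},-ie^{-i\theta})^{\rm T}$, and both functions are bounded
in $\mathbb W$. The same eliminations then give
\begin{equation}
\mathcal M(0,0)\left[\bv e+o(1)\right]=-\Omega'\left[\bv e+o(1)\right].
\label{crid}
\end{equation}
Let $\ell$ be a unit left null vector of $\mathcal M(\lambda_c(0),0)$. Since
$\partial_\lambda\mathcal M$ tends to the identity,
$\ell\mathcal M(0,0)=-\lambda_c(0)[\ell+o(1)]$. In the limit, $\ell$ and
$\bv e$ are left and right eigenvectors for a simple zero eigenvalue, so
$\ell\bv e$ stays away from zero. Multiplying Eq.~(\ref{crid}) by $\ell$ we
obtain
\begin{equation}
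\lambda_c(0)=\Omega'(\theta)\left[1+o(1)\right]
=\eta\left[\Gamma'(\theta)+o(1)\right].
\end{equation}

\section{Phase multistability of any order}\label{s:thm}

We have proved the following.

\medskip\noindent\textbf{Theorem.} \emph{Let the system (\ref{model}) satisfy
(i)--(iii). Let $N\ge3$, let $\Gamma$ be any real trigonometric polynomial of
zero mean and degree at most $N$, and let $\Delta$ be such that the roots of
$\Gamma(\theta)=\Delta$ are simple. Take the forcing (\ref{alpha}), $\mu_2$
and $\omega_*$ as in Sec.~\ref{s:design}, and put
$\omega_2=\omega_*+\delta^{2N-4}\Delta$. Then, for all sufficiently small $k$
and $\delta$, the locked states are an unstable state with $U=o(1)$ and
exactly one state
\begin{equation}
\bv u=\eps\left[e^{i\theta}+w(kx)\right]\bv h\,e^{i\omega_{\rm f}t}+c.c.+o(\eps)
\end{equation}
for each root $\theta$. This state is stable if $\Gamma'(\theta)<0$ and
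unstable if $\Gamma'(\theta)>0$. Its largest growth rate is
$\eps^2\delta^{2N-4}[\Gamma'(\theta)+o(1)]$.}
\medskip

Condition (iii) cannot be dropped. If $\re\kappa>0$ the same states exist, but
by Eq.~(\ref{det}) they are all unstable.

\emph{Arbitrary phases.} Given distinct phases $\theta_1,\dots,\theta_n$,
choose one point $\theta_j'$ in each of the $n$ arcs between them, and put
\[
\Gamma(\theta)-\Delta=\pm\prod_{j=1}^n
\sin\frac{\theta-\theta_j}{2}\,\sin\frac{\theta-\theta_j'}{2}.
\]
This is a trigonometric polynomial of degree $n$ whose slopes at successive
roots alternate in sign. For one choice of the overall sign there are exactly
$n$ stable locked states, with phases $\theta_j+o(1)$.

\emph{Equivalent phases.} Groups with $\gamma_n=0$ may be omitted, which only
changes $\gamma'$. For a pure $n$:1 resonance, $n=N$, a single group of $n$
waves is then enough. Its wave numbers can be taken congruent to $1$ modulo
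$n$, since such choices form a translate of a lattice. The shift
$(\xi_1,\tau)\to(\xi_1+2\pi/n,\tau-2\pi/n)$ then preserves the forcing and
permutes the $n$ stable states. This is the symmetry of \cite{noug}, and the
theorem provides a stable orbit of it for every $n\geq3$.

\emph{Two waves.} For $w=e^{i\xi_1}+\beta e^{-i(n-1)\xi_1}$, $n\geq3$, the
relations (\ref{rules}) are $(e_1,e_2)=E(n-1,1)$. The order count and the rest
of the proof are unchanged, with $N=n$, $\gamma_n=c_3\beta P_n$ and
$P_n=\Phi_n(1,\dots,1,1-n)/(n-1)!$. Equation (\ref{rec}) gives
\begin{equation}
P_3=\tfrac94(2\kappa+\ov\kappa),\qquad
P_4=\tfrac1{36}\left(121\kappa^2+225|\kappa|^2+56\ov\kappa^2\right),
\end{equation}
and neither vanishes for $\kappa\ne0$. In general $P_n$ is a nonzero
homogeneous polynomial of degree $n-2$ in $\kappa,\ov\kappa$, because all
coefficients in Eq.~(\ref{rec}) are positive. Two waves therefore give $n$
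stable phases except for at most $n-2$ values of $\kappa/\ov\kappa$.

\emph{Strength of the resonance.} By Eq.~(\ref{degree}), for \emph{every}
forcing of the form (\ref{alpha}) the terms of $R/(\delta^3U)$ that vary as
$e^{\pm in\theta}$ are $O(\delta^{2n-4})$. Our profiles with $N=n$ attain this
order. The range of $\omega_{\rm f}$ over which the $n$ phases are locked is
then of order $\eps^2\delta^{2n-4}$. According to Eq.~(\ref{cgl}), a uniform
$n$:1 forcing of the same amplitude $\eps k^2$ locks over a range of order
$\eps k^2\eps^{n-2}$. The ratio of the two ranges is of order
\begin{equation}
\left(\eps/k^2\right)^{n-1}.
\end{equation}
In the scaling $k=\eps^{1/2}$ of \cite{source} the modulated 1:1 forcing is
thus as effective as a true $n$:1 forcing. For $\eps\ll k\ll\eps^{1/2}$ it is
more effective.

\section{A remark on slow modulations and the 3:1 Ginzburg-Landau equation}
\label{s:remark}

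Patterns are described by letting $U$ depend on $X=\eps x$ and $T=\eps^2t$.
This section is a formal multiple scales derivation. No error estimate is
claimed, and the theorem does not rely on it.

The new variables add
$\mathcal D(2\delta\nabla_\xi\cdot\nabla_X+\delta^2\nabla_X^2)\bv v
-\delta^2\partial_T\bv v$ to $\bv n(\bv v)$, and Eq.~(\ref{fix}) is solved
order by order in $\delta$. The rules (\ref{rules}) still hold, with each
derivative of $Y$ counted as $Y$. The only new term of order $\delta^3$ or
lower is $\delta^3(c_2\nabla_X^2U-\partial_TU)$. Every derivative costs at
least one power of $\delta$, so the leading terms that break the phase
symmetry are unchanged. For the profile (\ref{design}) we get
\begin{equation}
\partial_TU=a_1U+c_2\nabla_X^2U+c_3|U|^2U+\mathcal S[U]
+\eta\Big[\sum_{n=1}^N\gamma_n\ov U^{\,n-1}+o(1)\Big],
\end{equation}
where $a_1=c_1\mu_2-i\omega_2+2c_3\gamma'$, and $\mathcal S=o(1)$ commutes
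with phase rotations.

For $n=3$ the resonant term can be raised to order one. In the plane, take
$A_0=0$ and three unit vectors $q_j$ at $120^\circ$, with the larger
amplitudes $z_j=\delta^{1/3}W$. These are still small, so the expansion of $R$
applies. The rules give $e_1=e_2=e_3=E$ and $a-b=1-3E$. Up to order
$\delta^3$ only the following terms can occur.

The terms linear in $Y$ and free of derivatives add up to
$Y(c_1m-i\nu+6c_3\delta^{2/3}|W|^2+\cdots)$. Since $\re c_1\ne0$, we can
choose $m,\nu=O(\delta^{2/3})$ so that the whole bracket equals $\delta^2a_1$,
for any complex $a_1$. This compensates the shifts of threshold and frequency
caused by the forcing. The coefficient of $\nabla_XY$ is a vector invariant
under rotation by $120^\circ$, so it vanishes. There remain $\partial_TY$,
$\nabla_X^2Y$, $|Y|^2Y$ and $z_1z_2z_3\ov Y^2$, all of which enter at order
$\delta^3$. With Eq.~(\ref{phi3}) the limiting equation is
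\begin{equation}
\partial_TU=a_1U+c_2\nabla_X^2U+c_3|U|^2U
+6c_3(2\kappa+\ov\kappa)W^3\,\ov U^2 .
\end{equation}
This is Eq.~(\ref{cgl}) with $n=3$ and with freely adjustable $a_1$ and $a_4$.
Condition (iii) is not needed here, because $2\kappa+\ov\kappa$ never
vanishes.

\section{Conclusions}

The phase bistability produced by a spatially modulated 1:1 forcing is the
case $n=2$ of a general phenomenon. In every system satisfying (i)--(iii), the
profile of a single-frequency forcing can be chosen to produce any finite
superposition of $n$:1 resonances. The number and the positions of the stable
phases can then be prescribed. The design requires only the coefficients of
the ordinary CGLE and a tuning of the frequency to the locking range. The
resulting states are exact, linearly stable solutions of the original model.

The locking range narrows as $n$ grows, as it does for a true $n$:1 forcing,
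and we have not estimated how small $k$ and $\delta$ must be for a given $N$.
Hypotheses (i) and (ii) require some diffusion or spatial filtering, so purely
diffractive cavities would need a separate analysis.

\end{document}
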